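\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{quest}{Contraction Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ML}{\mathcal{ML}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Weil--Petersson Contraction of Grafting Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that, in any genus, grafting strictly contracts the Weil--Petersson metric wherever the lamination has Thurston norm below a universal constant, or is carried by closed geodesics of length at most $\log 3$ with arbitrary weights. Some hypothesis is necessary: no non-trivial grafting map is globally H\"older continuous for this metric. We also find the optimal power of the Thurston norm that bounds its derivative.
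\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic surface can be deformed by several kinds of surgery along its simple geodesics, among them twisting, bending and grafting. A basic problem about such a surgery is to decide whether it brings different surfaces closer together.

Let $S$ be a closed oriented surface of genus at least two, $\T(S)$ its Teichm\"uller space and $\ML(S)$ its space of measured laminations. Let $X\in\T(S)$, and let $\lambda=\sum t_i\gamma_i$ be a \emph{weighted multicurve}, that is, a finite union of disjoint simple closed geodesics with positive weights. Cut $X$ along each $\gamma_i$ and insert the Euclidean cylinder $\gamma_i\times[0,t_i]$. The resulting marked Riemann surface is the \emph{grafting} $\gr_\lambda X$. Thurston showed that this construction extends to a continuous map $\ML(S)\times\T(S)\to\T(S)$, and used it to parametrize complex projective structures (see \cite{KT}).

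Tanigawa \cite{Ta} proved that grafting is proper in each variable. Dumas and Wolf \cite{DW} proved that it is a homeomorphism as a function of $\lambda$, and Hensel \cite{He} studied its iteration along short curves in the Teichm\"uller metric. Here we fix $\lambda$ and let $X$ vary. The following statement collects the earlier results closest to ours.

\begin{maintheorem}[Scannell--Wolf, Choi--Dumas--Rafi, McMullen, Wolpert]\label{known} Let $\lambda\in\ML(S)$ be non-zero, and let $\ell_\lambda$ be its hyperbolic length function.
\begin{enumerate}
\item The map $\gr_\lambda$ is a real-analytic diffeomorphism of $\T(S)$.
\item It is $L$-Lipschitz for the Teichm\"uller metric, for a universal constant $L$.
\item The vector field $\frac{d}{dt}\big|_{t=0^+}\gr_{t\lambda}$ is a negative multiple of the Weil--Petersson gradient of $\ell_\lambda$.
\item The function $\ell_\lambda$ is strictly convex for the Weil--Petersson metric.
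\end{enumerate}
\end{maintheorem}

These items are proved in \cite{SW}, \cite{CDR}, \cite{Mc} and \cite{W1,W2} respectively. Wolf \cite{Wf} gave a formula for the Hessian in the last one. By Items (3) and (4), \emph{infinitesimal} grafting contracts the Weil--Petersson metric. However, the maps $\gr_{t\lambda}$ do not form a semigroup, so this information cannot be integrated. The proof of Item (2) uses the Kobayashi metric, and it does not apply either. This leaves the following question, which we have not found answered in the literature.

\begin{quest} Does $\gr_\lambda$ contract the Weil--Petersson metric? Is it at least Lipschitz, as it is for the Teichm\"uller metric?
\end{quest}

The answer depends on how closely the leaves of $\lambda$ are packed. Define the \emph{Thurston norm} $\|\lambda\|_X$ as the supremum, over all closed disks of radius one in the universal cover of $X$, of the transverse measure of the set of leaves that meet the disk. From now on $\|v\|$ and $d$ denote the Weil--Petersson norm and distance.

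\begin{maintheorem}[Main result]\label{main} There exists $\delta>0$, independent of $S$, with the following property. Let $X\in\T(S)$ and $\lambda\in\ML(S)\setminus\{0\}$ satisfy one of these conditions:
\begin{enumerate}
\item $\|\lambda\|_X<\delta$;
\item $\lambda$ is a multicurve, with arbitrary weights, whose components have pairwise disjoint embedded collars of half-width $\arccosh 2$ in $X$.
\end{enumerate}
Then $\|D\gr_\lambda(v)\|<\|v\|$ for every non-zero $v\in T_X\T(S)$.
\end{maintheorem}

\begin{coro}\label{convex} Let $\lambda=\sum t_i\gamma_i$ be a weighted multicurve and let
$$\mathcal C=\big\{X\in\T(S):\ell_{\gamma_i}(X)\leq\log 3\mbox{ for all }i\big\}.$$
Then $\gr_\lambda(\mathcal C)\subset\mathcal C$, and $d(\gr_\lambda X,\gr_\lambda X')<d(X,X')$ for all distinct $X,X'\in\mathcal C$.
\end{coro}

On the whole of Teichm\"uller space, both parts of the problem have a negative answer.

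\begin{maintheorem}\label{sharp} There exists a universal constant $C$ such that
$$\|D\gr_\lambda(v)\|^2\leq\big(1+C\|\lambda\|_X\big)\|v\|^2$$
for all $X$, $\lambda$ and $v\in T_X\T(S)$. Moreover, for every fixed $\lambda\neq0$:
\begin{enumerate}
\item there is a bounded subset of $(\T(S),d)$ on which $\gr_\lambda$ is not H\"older continuous for any exponent;
\item the factor $1+C\|\lambda\|_X$ cannot be replaced by $C'(1+\|\lambda\|_X)^\theta$ with $\theta<1$, even if $C'$ depends on $\lambda$.
\end{enumerate}
\end{maintheorem}

Along the way we show that one can take $L=3$ in Theorem \ref{known} (Corollary \ref{three}).

The proof of Theorem \ref{main} compares a cost with a gain. Represent $v$ by its harmonic Beltrami differential $\mu$. We represent $D\gr_\lambda(v)$ by a differential that equals $\mu$ outside the inserted cylinders. Its mean square on each horizontal circle of a cylinder is at most $1/4$ of the mean square of $\mu$ on the corresponding geodesic. This is the cost. The gain is that grafting shrinks the hyperbolic area element on the old part of the surface. By the Gauss--Bonnet theorem, the area lost there equals the hyperbolic area of the cylinders. Since $|\mu|^2$ satisfies a sub-mean value inequality, its average over the lost area is a definite fraction of its average over $\lambda$. We obtain a fraction close to $1/3$ for small laminations, and $3/8$ for an isolated geodesic. Both exceed $1/4$.

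In Section \ref{Secred} we reduce the first case of Theorem \ref{main} to an estimate for multicurves. In Section \ref{Secder} we compute the derivative of grafting, and in Section \ref{Secconf} we compare the grafted metric with the hyperbolic one. The two cases of Theorem \ref{main} are completed in Sections \ref{Secsmall} and \ref{Seccollar}. Theorem \ref{sharp} is proved in Section \ref{Secsharp}, and Section \ref{Secfinal} records what remains open.

\section{A first reduction of the main result}\label{Secred}

Let $\varrho|dz|^2$ be the hyperbolic metric of $X$. Each $v\in T_X\T(S)$ has a unique \emph{harmonic} representative $\mu=\overline\varphi/\varrho$, where $\varphi$ is a holomorphic quadratic differential. We put $F=|\mu|^2$, so that
$$\|v\|^2=\int_XF\,dA.$$
Every other representative of $v$ has larger $L^2$ norm. We denote by $m_\lambda$ the measure on $X$ given by the product of the transverse measure of $\lambda$ with arclength along its leaves. Its total mass is $\ell_\lambda(X)$. Unless otherwise stated, $C$ denotes a universal constant that may change from line to line.

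\begin{maintheorem}\label{estimate} For all $X$, $\lambda$ and $v\in T_X\T(S)$ we have
\begin{equation}\label{upper}
\|D\gr_\lambda(v)\|^2\leq\|v\|^2+\frac14\int F\,dm_\lambda.
\end{equation}
There exists a universal $\delta>0$ such that, if $\|\lambda\|_X<\delta$, then
\begin{equation}\label{lower}
\|D\gr_\lambda(v)\|^2\leq\|v\|^2-\frac1{20}\int F\,dm_\lambda.
\end{equation}
\end{maintheorem}

If $v\neq0$ then $F$ has finitely many zeros, so $\int F\,dm_\lambda>0$ for $\lambda\neq0$. Thus \eqref{lower} implies the first case of Theorem \ref{main}.

\begin{lema}\label{approx} It is enough to prove Theorem \ref{estimate} for weighted multicurves.
\end{lema}

\begin{proof} The lift of $\lambda$, viewed as a measure on the space of geodesics of the hyperbolic plane, depends weakly continuously on $(X,\lambda)$. Hence $\int F\,dm_\lambda$ is continuous in $(X,v,\lambda)$. The geodesics meeting a closed disk form a compact set, and the centre of the disk may be taken in a compact fundamental domain. Hence $\|\lambda\|_X$ is upper semicontinuous, and the condition $\|\lambda\|_X<\delta$ is open.

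Let $R(v,\lambda)$ be the right hand side of \eqref{upper} or \eqref{lower}. Choose weighted multicurves $\lambda_j\to\lambda$ and a smooth path $X_s$ with initial velocity $v$. For small $s>0$ and large $j$,
$$d(\gr_{\lambda_j}X,\gr_{\lambda_j}X_s)\leq\int_0^sR(\dot X_r,\lambda_j)^{1/2}\,dr.$$
Let $j\to\infty$, divide by $s$ and let $s\to0$. Since $\gr_\lambda$ is differentiable, we obtain $\|D\gr_\lambda(v)\|^2\leq R(v,\lambda)$.
\end{proof}

In Sections \ref{Secder} to \ref{Seccollar}, $\lambda=\sum t_i\gamma_i$ is a weighted multicurve unless otherwise stated, and $Y=\gr_\lambda X$. We write $Y=X^\circ\cup E$, where $X^\circ=X\setminus\bigcup\gamma_i$ and $E$ is the union of the cylinders. On the $i$-th cylinder we use coordinates $(x,y)$, where $x$ is arclength on $\gamma_i$ and $0\leq y\leq t_i$. We let $(T,N)$ be a positive orthonormal frame along $\gamma_i$, with $T$ tangent to it. The circle $y=t_i$ is attached to the side towards which $N$ points.

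The \emph{Thurston metric} $g$ on $Y$ is the hyperbolic metric on $X^\circ$ and $dx^2+dy^2$ on $E$. It is a conformal metric of class $C^{1,1}$ and of non-positive curvature (see \cite{SW}). Gradients, Laplacians and integrals on $Y$ refer to $g$. The map $\kappa:Y\to X$ that collapses the vertical segments of $E$ is $1$-Lipschitz, and it sends the area of $E$ to $m_\lambda$. Finally, we write the hyperbolic metric of $Y$ as $e^{2\sigma}g$.

\section{The derivative of the grafting map}\label{Secder}

As in \cite{SW} and \cite{Wf}, we follow the motion of the geodesics by an inhomogeneous Jacobi equation.

\begin{prop}\label{derivative} The vector $D\gr_\lambda(v)$ is represented by a Beltrami differential $\nu$ on $Y$ such that:
\begin{enumerate}
\item $\nu=\mu$ on $X^\circ$;
\item on the $i$-th cylinder $|\nu|$ depends only on $x$, and $\oint|\nu|^2dx\leq\frac14\oint_{\gamma_i}F\,dx$;
\item $\|\nu\|_\infty\leq\|\mu\|_\infty$.
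\end{enumerate}
\end{prop}

\begin{proof} The tensor $h=2\,\Re(\varphi\,dz^2)$ is trace free and satisfies the Codazzi equation, so it does not change the curvature to first order. Hence there is a smooth path of hyperbolic metrics $g_s$, starting at $X$, with $\dot g_0=h$. Its initial velocity in $\T(S)$ is $v$. Along a component $\gamma$ of $\lambda$ write
$$h(T,T)=-h(N,N)=2a,\qquad h(T,N)=2b,$$
so that $F=a^2+b^2$ on $\gamma$.

The closed $g_s$-geodesic homotopic to $\gamma$ depends smoothly on $s$. Let $n(x)$ be its normal velocity at $s=0$. The normal component of the linearized geodesic equation is
$$n''-n+(\nabla_Th)(T,N)-\tfrac12(\nabla_Nh)(T,T)=0.$$
By the Codazzi equation, $(\nabla_Nh)(T,T)=(\nabla_Th)(T,N)=2b'$. Therefore $n-n''=b'$. Regard $n$ and $b$ as periodic functions on $\R$ and put $P(x)=\frac12e^{-|x|}$. Then
\begin{equation}\label{jacobi}
n'=P*b-b.
\end{equation}
The Fourier multiplier of $b\mapsto n'$ is $-\xi^2/(1+\xi^2)$, so $\oint(n')^2\leq\oint b^2$.

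Choose an isotopy $\psi_s$ of $S$ that takes each $\gamma$ to its $g_s$-geodesic, and whose initial velocity $Z$ equals $nN$ on $\gamma$. Each $\gamma$ is a geodesic for $\tilde g_s=\psi_s^*g_s$. On the fixed surface $Y$ consider the metric equal to $\tilde g_s$ on $X^\circ$ and to $\tilde g_s(T,T)\,dx^2+dy^2$ on $E$. It is bi-Lipschitz to $g$, and it is isometric to the Thurston metric of the grafting of $(S,g_s)$ along $\lambda$. Its Beltrami coefficient is differentiable in $s$ as an element of $L^\infty$. Since $(\mathcal L_Zg_0)(T,T)=0$ on $\gamma$, the derivative of this metric at $s=0$ is
$$h+\mathcal L_Zg\quad\mbox{on }X^\circ,\qquad 2a\,dx^2\quad\mbox{on }E.$$

Extend $Z$ to $E$ as $n(x)\partial_y$. This gives a Lipschitz vector field on $Y$, so subtracting $\mathcal L_Zg$ does not change the tangent vector to $\T(S)$. What remains is $h$ on $X^\circ$ and $2a\,dx^2-2n'\,dx\,dy$ on $E$. The Beltrami differential of this variation is
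$$\nu=\mu\quad\mbox{on }X^\circ,\qquad\nu=\tfrac12(a-in')\quad\mbox{on }E,$$
in the coordinate $x+iy$. Items (1) and (2) follow. By \eqref{jacobi} we have $2|\nu|\leq|a+ib|+|P*b|\leq2\|\mu\|_\infty$ on $E$, which is Item (3).
\end{proof}

Since $\|D\gr_\lambda(v)\|^2\leq\int_Y|\nu|^2e^{2\sigma}$, we obtain our basic inequality:
\begin{equation}\label{balance}
\|v\|^2-\|D\gr_\lambda(v)\|^2\geq\int_{X^\circ}F\,(1-e^{2\sigma})-\int_E|\nu|^2e^{2\sigma}.
\end{equation}

\begin{coro}\label{three} For every $\lambda\in\ML(S)$, the map $\gr_\lambda$ is $3$-Lipschitz for the Teichm\"uller metric.
\end{coro}

\begin{proof} By the Bers reproducing formula, the projection onto harmonic Beltrami differentials has norm at most $3$ in $L^\infty$ (see \cite{Kr}). Hence $\|\mu\|_\infty$ is at most three times the Teichm\"uller norm of $v$. Item (3) of Proposition \ref{derivative} gives the statement for multicurves, and the general case follows by continuity.
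\end{proof}

\section{The conformal factor}\label{Secconf}

The function $\sigma$ is of class $C^{1,1}$ and satisfies, almost everywhere,
\begin{equation}\label{liouville}
\Delta\sigma=e^{2\sigma}-1+\mathbf 1_E.
\end{equation}
Multiplying by $\max\{\sigma,0\}$ and integrating, we get $\sigma\leq0$. By Proposition \ref{derivative},
\begin{equation}\label{cost}
\int_E|\nu|^2e^{2\sigma}\leq\frac14\int F\,dm_\lambda.
\end{equation}
Together with \eqref{balance}, this proves \eqref{upper}.

\begin{lema}\label{sigma} If $\eta=\|\lambda\|_X\leq1$, then $-\eta\leq\sigma\leq0$ and $|\nabla\sigma|\leq C\sqrt\eta$.
\end{lema}

\begin{proof} The universal cover of $(Y,g)$ is a CAT(0) surface, and $E$ lifts to a union of flat strips. Let $l$ be a horizontal line in the interior of a strip, and let $r_l$ be the distance to $l$. Since $l$ is a geodesic, $r_l$ is convex, and hence subharmonic. Near $l$ it has the form $|y-y_0|$. Therefore $\Delta r_l\geq2\,ds_l$ in the sense of distributions, where $ds_l$ is arclength on $l$. For $\psi(r)=\max\{1-r,0\}^2$ it follows that
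$$\Delta(\psi\circ r_l)\leq2\cdot\mathbf 1_{\{r_l\leq1\}}-4\,ds_l.$$

Integrate over the horizontal lines of all strips with respect to height, and put $s_0=-\frac14\int\psi\circ r_l\,dl$. This Lipschitz function descends to $Y$. Since $\kappa$ is $1$-Lipschitz, the lines within distance one of a given point have total measure at most $\eta$. Hence
$$-\eta/4\leq s_0\leq0\qquad\mbox{and}\qquad\Delta s_0\geq\mathbf 1_E-\eta/2.$$
Thus $s=s_0+\frac12\log(1-\eta/2)$ satisfies $\Delta s\geq e^{2s}-1+\mathbf 1_E$. Subtract \eqref{liouville}, multiply by $\max\{s-\sigma,0\}$ and integrate. We obtain $\sigma\geq s\geq-\eta$.

In particular, $g$ and the hyperbolic metric of $Y$ are uniformly comparable. By \eqref{liouville}, the hyperbolic Laplacian of $\sigma$ is bounded in absolute value by $e^2$. Apply the interior gradient estimate for Poisson's equation \cite{GT} in hyperbolic disks of radius $r\leq1$ in the universal cover. It gives $|\nabla\sigma|\leq C(\eta/r+r)$, and we take $r=\sqrt\eta$.
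\end{proof}

\section{Proof of Theorem \ref{estimate}}\label{Secsmall}

It remains to prove \eqref{lower}, and we may assume $v\neq0$. Let $G$ be the smooth function on $X$ defined by
$$\Delta G=2G-2F.$$
The first inequality in the next lemma is due to Wolf \cite{Wf}. The lemma is proved in Appendix \ref{apA}.

\begin{lema}\label{wolf} We have $G\geq F/3$ and $|\nabla G|+|\nabla^2G|\leq CG$ on $X$.
\end{lema}

Assume $\eta=\|\lambda\|_X\leq1$. We also write $G$ for the Lipschitz function $G\circ\kappa$ on $Y$, and we regard its normal derivative $G_N$ along $\gamma_i$ as a function of $x$ on the $i$-th cylinder. Integration by parts on each piece gives
\begin{align*}
-\int_{X^\circ}\nabla G\cdot\nabla\sigma&=\int_{X^\circ}\sigma\,\Delta G+\sum_i\oint_{\gamma_i}\big(\sigma(x,t_i)-\sigma(x,0)\big)G_N\,dx,\\
-\int_E\nabla G\cdot\nabla\sigma&=\int_E\sigma\,G_{xx}.
\end{align*}
The left hand sides add up to $\int_YG\,\Delta\sigma$. Using \eqref{liouville} and the equation for $G$, we obtain
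$$\int_{X^\circ}(-2\sigma)F=\int_EG\,e^{2\sigma}+\int_{X^\circ}G\,(e^{2\sigma}-1-2\sigma)-\int_E\big(\sigma\,G_{xx}+\sigma_y\,G_N\big).$$
The middle term on the right is non-negative. By Lemmas \ref{sigma} and \ref{wolf}, the last one is at most $C\sqrt\eta\int G\,dm_\lambda$ in absolute value. Hence, for small $\eta$,
$$\int_{X^\circ}(-2\sigma)F\geq\big(1-C\sqrt\eta\big)\int G\,dm_\lambda\geq\frac{1-C\sqrt\eta}{3}\int F\,dm_\lambda.$$
Moreover $1-e^{2\sigma}\geq e^{-2\eta}(-2\sigma)$. So there is a universal $\delta>0$ such that $\eta<\delta$ implies
$$\int_{X^\circ}F\,(1-e^{2\sigma})\geq\frac3{10}\int F\,dm_\lambda.$$
Combining this with \eqref{balance} and \eqref{cost} gives \eqref{lower} for multicurves. By Lemma \ref{approx}, Theorem \ref{estimate} is proved.\qed

\section{Multicurves with arbitrary weights}\label{Seccollar}

We now prove the second case of Theorem \ref{main}. The first integrand in \eqref{balance} is non-negative and the collars are disjoint. It is therefore enough to show, for each component $\gamma$ of weight $t$, that the first integral over the collar of $\gamma$ is strictly larger than the second integral over the cylinder of $\gamma$.

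\subsection{An upper bound for the hyperbolic metric} The collar has conformal coordinates $x+iy$ with $|y|<\pi/3$, in which the metric is $(dx^2+dy^2)/\cos^2y$. Together with the cylinder, it forms an annulus in $Y$ with conformal coordinate $x+iu$, where $\pi/6<u<\pi+t-\pi/6$. The density of $g$ is $1/\sin^2u$ for $u\leq\pi/2$, it is $1$ on the cylinder $\pi/2\leq u\leq\pi/2+t$, and it is symmetric under $u\mapsto\pi+t-u$. Put
$$k=\frac{\pi}{\pi+t}\in(0,1)\qquad\mbox{and}\qquad c=\frac{\sin(k\pi/6)}{k\sin(\pi/6)}>1.$$

\begin{lema}\label{model} On this annulus, the density of $e^{2\sigma}g$ is at most $c^2k^2/\sin^2(ku)$.
\end{lema}

\begin{proof} The metric with the stated density has curvature $-1/c^2>-1$. It agrees with $g$ on the boundary, where it therefore dominates $e^{2\sigma}g$. The logarithm of the quotient of $e^{2\sigma}g$ by this metric is strictly subharmonic wherever it is positive, so it has no positive maximum.
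\end{proof}

\subsection{The gain and the cost} Let $A=\oint_\gamma F\,dx>0$ and $m=k\cot(k\pi/2)$. By Proposition \ref{derivative} and Lemma \ref{model}, the integral of $|\nu|^2e^{2\sigma}$ over the cylinder is at most
\begin{equation}\label{cost2}
\frac A4\int_{\pi/2}^{\pi/2+t}\frac{c^2k^2}{\sin^2(ku)}\,du=2Ac^2\cdot\frac m4.
\end{equation}

In the collar we have $F=|\varphi|^2\cos^4y$. The function $M(y)=\oint|\varphi(x+iy)|^2dx$ is convex, because $|\varphi|^2$ is subharmonic. Hence $M(y)+M(-y)\geq2A$. Since $\sin(ku)/\sin u$ is increasing, the bracket below is non-negative on $[\pi/6,\pi/2]$. So the integral of $F(1-e^{2\sigma})$ over the collar is at least
\begin{equation}\label{gain2}
2Ac^2\cdot I,\qquad\mbox{where}\quad I=\int_{\pi/6}^{\pi/2}\sin^4u\left[\frac{c^{-2}}{\sin^2u}-\frac{k^2}{\sin^2(ku)}\right]du.
\end{equation}
By \eqref{cost2} and \eqref{gain2}, the next lemma finishes the proof of Theorem \ref{main}.

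\begin{lema} We have $I>m/4$.
\end{lema}

\begin{proof} Let $f(u)=1/\sin^2u-k^2/\sin^2(ku)$. For $|u|<\pi$ we have $1/\sin^2u=u^{-2}+\sum_{j\geq0}c_ju^{2j}$ with all $c_j>0$. Therefore $f(u)=\sum c_j(1-k^{2j+2})u^{2j}$ is positive, increasing and convex on $[0,\pi/2]$. Direct computation gives
$$\int_0^{\pi/2}f=m\qquad\mbox{and}\qquad c^{-2}=1-\tfrac14f(\pi/6).$$
Thus the integrand of $I$ is $f(u)\sin^4u-\frac14f(\pi/6)\sin^2u$, which is negative on $(0,\pi/6)$. It follows that
$$I>\int_0^{\pi/2}f(u)\sin^4u\,du-\frac\pi{16}f(\pi/6).$$
Both $f$ and $\sin^4$ are increasing, and the mean of $\sin^4$ is $3/8$. By Chebyshev's inequality the integral is at least $3m/8$. By Jensen's inequality $f(\pi/6)\leq f(\pi/4)\leq2m/\pi$. Hence $I>3m/8-m/8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}] Since $\sigma\leq0$, we have $\ell_{\gamma_i}(\gr_\lambda X)\leq\ell_{\gamma_i}(X)$, so $\mathcal C$ is invariant. By the collar theorem \cite[Theorem 4.1.1]{Bu}, the $\gamma_i$ have disjoint collars of half-widths $w_i$ given by $\sinh w_i\,\sinh(\ell_{\gamma_i}/2)=1$. On $\mathcal C$ this gives $\cosh w_i\geq2$. By \cite{W1}, any two points of $\T(S)$ are joined by a minimizing geodesic, along which length functions are convex. If the endpoints lie in $\mathcal C$ then so does the geodesic, and by Theorem \ref{main} its image is strictly shorter.
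\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{Secsharp}

\subsection{The general bound} In the universal cover of $X$, the mean value inequality for $\varphi$ gives $F(z)\leq C\int_{B(z,1)}F\,dA$. We also have $m_\lambda(B(z,1))\leq2\|\lambda\|_X$. By Fubini's theorem,
$$\int F\,dm_\lambda\leq C\|\lambda\|_X\|v\|^2,$$
and the first assertion of Theorem \ref{sharp} follows from \eqref{upper}.

\subsection{A path of finite length} Fix $\lambda\neq0$, a simple closed curve $\alpha$ with intersection number $i(\alpha,\lambda)>0$, and $X\in\T(S)$. For $\tau\geq2$ put $X_\tau=\gr_{\tau\alpha}X$. In the rest of this section the positive constants $c$ and $C$ may depend on $X$, $\alpha$ and $\lambda$. A similar estimate for the speed of a grafting ray appears in \cite{Ab}.

\begin{lema}\label{path} We have
$$\ell_\alpha(X_\tau)\leq\frac C\tau,\qquad\ell_\lambda(X_\tau)\leq C\log\tau,\qquad\|\dot X_\tau\|\leq C\tau^{-3/2},\qquad\|\lambda\|_{X_\tau}\leq C\tau\log\tau.$$
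\end{lema}

\begin{proof} The hyperbolic metric of $X_\tau$ is dominated by the Thurston metric. By the Schwarz lemma, its length element on the cylinder is also at most $(\pi/\tau)|dz|/\sin(\pi y/\tau)$. The middle circle gives the first estimate.

Vertical segments have hyperbolic length at most $C\log\tau$. Hence
$$\ell_\beta(X_\tau)\leq\ell_\beta(X)+C\,i(\alpha,\beta)\log\tau$$
for every simple closed curve $\beta$. By homogeneity and continuity the same holds for $\lambda$.

We can increase $\tau$ by stretching only the middle half of the cylinder. So $\dot X_\tau$ has a representative of modulus $1/\tau$ supported on a set of hyperbolic area at most $C/\tau$. This gives the third estimate.

Finally, $X_\tau$ is the image of $X_2$ under a $\tau$-quasiconformal map, so by Wolpert's inequality \cite{W0} its systole is at least $c/\tau$. By the Margulis lemma, a disk of radius $2$ in the universal cover contains at most $C\tau$ lifts of any point. Every leaf that meets $B(z,1)$ has length at least $2$ in $B(z,2)$. Hence $\|\lambda\|_{X_\tau}\leq C\tau\,\ell_\lambda(X_\tau)$.
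\end{proof}

In particular the set $\{X_\tau:\tau\geq2\}$ is bounded, and
\begin{equation}\label{near}
d(X_\tau,X_{\tau'})\leq C\tau^{-1/2}\quad\mbox{for all }\tau'\geq\tau.
\end{equation}

\subsection{The image of the path} The following length--area estimates are of the kind used in \cite{Ta}. We write $\Ext_\alpha$ for extremal length.

\begin{lema}\label{ext} If $\alpha$ has an embedded collar of half-width $w$ in $X'\in\T(S)$, then
$$\frac{i(\alpha,\lambda)^2}{\ell_\lambda(X')}\leq\Ext_\alpha(\gr_\lambda X')\leq\frac{\area(X')+\ell_\lambda(X')}{4w^2}.$$
\end{lema}

\begin{proof} By continuity we may assume that $\lambda$ is a weighted multicurve. The metric equal to $g$ on $E$ and to zero elsewhere has area $\ell_\lambda(X')$, and it gives length at least $i(\alpha,\lambda)$ to every curve homotopic to $\alpha$. This proves the lower bound.

The preimage of the collar under $\kappa$ is an annulus homotopic to $\alpha$. Its $g$-area is at most $\area(X')+\ell_\lambda(X')$, and every arc that crosses it has $g$-length at least $2w$. This bounds its modulus from below and proves the upper bound.
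\end{proof}

Put $Y_\tau=\gr_\lambda X_\tau$. By Lemma \ref{path} and the collar theorem we can take $w\geq\log\tau-C$ in $X_\tau$. So $\Ext_\alpha(Y_\tau)$ is comparable with $1/\log\tau$ for large $\tau$. The same is true of $\ell_\alpha(Y_\tau)$, by Maskit's inequalities \cite{Ma}:
$$\ell_\alpha/\pi\leq\Ext_\alpha\leq\tfrac12\ell_\alpha e^{\ell_\alpha/2}.$$
Wolpert \cite{W2} proved that $\|\nabla\ell_\alpha\|^2\leq C\ell_\alpha$ wherever $\ell_\alpha\leq1$. Hence $\min\{\ell_\alpha^{1/2},1\}$ is Lipschitz for $d$, and
\begin{equation}\label{far}
\liminf_{\tau'\to\infty}d(Y_\tau,Y_{\tau'})\geq\frac c{\sqrt{\log\tau}}\quad\mbox{for large }\tau.
\end{equation}
Item (1) of Theorem \ref{sharp} follows from \eqref{near} and \eqref{far}. If the bound in Item (2) held for some $\theta\in[0,1)$, Lemma \ref{path} would give
$$d(Y_\tau,Y_{\tau'})\leq C\int_\tau^\infty(s\log s)^{\theta/2}s^{-3/2}\,ds.$$
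The right hand side decays like a power of $\tau$, which contradicts \eqref{far}.\qed

\section{Concluding remarks}\label{Secfinal}

The two conditions in Theorem \ref{main} are sufficient, and Theorem \ref{sharp} shows that they cannot be dropped. We have not determined the exact set of pairs $(X,\lambda)$ at which grafting is a contraction, nor the best value of $\delta$. The constant $\log3$ is not optimal: the differential $\nu$ of Proposition \ref{derivative} is not harmonic, so \eqref{balance} loses something.

It would be interesting to know whether contraction holds whenever $(X,\lambda)$ is a boundary component of the convex core of a quasi-Fuchsian manifold. Another question is whether the logarithmic modulus of continuity in \eqref{far} is the worst possible for a fixed $\lambda$.

\appendix

\section{Proof of Lemma \ref{wolf}}\label{apA}

Since $F=|\varphi|^2/\varrho^2$ and the curvature is $-1$, we have $\Delta\log F=-4$ away from the zeros of $\varphi$. Hence $\Delta F\geq-4F$ everywhere. It follows that $(2-\Delta)(G-F/3)\geq0$, and the maximum principle gives $G\geq F/3$.

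Now lift to the universal cover and fix a point $z$. The Green kernel of $2-\Delta$ on the hyperbolic plane is positive, and it is bounded below at distances at most $2$. Therefore
$$0<\int_{B(z,2)}F\,dA\leq CG(z).$$
By Cauchy's estimates for $\varphi$, the $C^1$ norm of $F$ on $B(z,1)$ is at most $CG(z)$. Since $0\leq F\leq3G$, we have $|\Delta G|\leq4G$, so Harnack's inequality gives $G\leq CG(z)$ on $B(z,1)$. The interior Schauder estimate \cite{GT} for the equation $\Delta G-2G=-2F$ now yields $|\nabla G(z)|+|\nabla^2G(z)|\leq CG(z)$.\qed

\end{document}
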